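\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\mob}{\mathfrak{m}}
\newcommand{\SP}{\#\mathsf{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cyc}{cyc}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{exm}[equation]{Example}
\newtheorem{rem}[equation]{Remark}

\title{Hurwitz numbers and connection coefficients of the symmetric group are $\SP$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit formulas count the factorizations of a long cycle, and the planar factorizations with one prescribed cycle type. We show that they have no efficiently computable extension to the other classical cases, unless $\mathsf{FP}=\SP$. With input in unary, we prove $\SP$-completeness for the single Hurwitz numbers, their monotone and constellation analogues, the double Hurwitz numbers of genus $0$, the planar dessins with a given passport, and the connection coefficients of $\mathfrak S_n$. Under the exponential time hypothesis, the exponent $1/2$ in the running time $2^{O(\sqrt n)}$ of the Frobenius character formula is optimal. The main ingredients are a congruence that extracts planar double Hurwitz numbers from single ones of high genus, and a use of the KP hierarchy to remove the transitivity condition. Finally, all these numbers can be computed in polynomial time when the permutation being factored has a bounded number of cycles.
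\end{abstract}

\section{Introduction}

\subsection{Connection coefficients and transitive factorizations}

For a partition $\la\vdash n$, we write $\ell(\la)$ for its number of parts, $\Aut(\la)$ for the product of the factorials of its multiplicities, and $\mathcal C_\la$ for the corresponding conjugacy class of $\mathfrak S_n$. A list of positive integers is identified with the partition obtained by sorting it. Fix $\ga\in\mathcal C_\mu$. The \emph{connection coefficient} $K^\mu_{\la^{(1)},\ldots,\la^{(r)}}$ counts the factorizations $\ga=\al_1\cdots\al_r$ with $\al_i\in\mathcal C_{\la^{(i)}}$.

A factorization is \emph{transitive} if its factors generate a transitive subgroup. Its \emph{genus} $g$ is then the non-negative integer given by
\begin{equation}\label{genus}
\sum_i\bigl(n-\cyc(\al_i)\bigr)=n+\ell(\mu)-2+2g,
\end{equation}
where $\cyc$ is the number of cycles. Factors without a prescribed type are classically taken from a list of one of three kinds:
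\begin{itemize}
\item[$\mathsf T$:] any number of transpositions;
\item[$\mathsf M$:] any number of transpositions whose larger entries weakly increase (\emph{monotone} lists);
\item[$\mathsf C_m$:] $m$ arbitrary permutations, where $m$ is fixed (\emph{constellations}).
\end{itemize}
For a kind $\star$, we count the transitive factorizations of $\ga$ of genus $g$
\begin{itemize}
\item into a list of kind $\star$, by $H^\star_g(\mu)$;
\item into an element of $\mathcal C_\nu$ followed by a list of kind $\star$, by $H^\star_g(\mu;\nu)$;
\item into an element of $\mathcal C_\la$ and an element of $\mathcal C_\nu$, by $H_g(\mu;\la,\nu)$.
\end{itemize}
Up to elementary factors, $H^{\mathsf T}_g(\mu)$ and $H^{\mathsf T}_g(\mu;\nu)$ are the single and double Hurwitz numbers. Likewise $H_g^{\mathsf C_2}(\mu)$ counts bipartite maps with given genus and face degrees, and $H_g(\mu;\la,\nu)$ counts dessins d'enfants with a given passport.

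All inputs are written in unary, which only strengthens the lower bounds. Completeness refers to polynomial-time Turing reductions. Our results are the following.

\begin{thm}\label{thm1}
Each of the following functions is $\SP$-complete:
\begin{itemize}
\item[(a)] $(g,\mu)\mapsto H^\star_g(\mu)$, for $\star=\mathsf T$, for $\star=\mathsf M$, and for $\star=\mathsf C_m$ with any $m\ge2$;
\item[(b)] $(\mu,\nu)\mapsto H^\star_0(\mu;\nu)$, for $\star=\mathsf T$, for $\star=\mathsf M$, and for $\star=\mathsf C_m$ with any $m\ge1$;
\item[(c)] $(\mu,\la,\nu)\mapsto H_0(\mu;\la,\nu)$, even when $\nu$ has only one part larger than $1$;
\item[(d)] $(\mu,\la,\nu)\mapsto K^\mu_{\la,\nu}$. Moreover, deciding whether $K^\mu_{\la,\nu}\neq0$ is $\mathsf{NP}$-complete.
\end{itemize}
\end{thm}

\begin{thm}\label{thm2}
The functions of Theorem \ref{thm1} can be computed in time $2^{O(\sqrt n)}\,\mathrm{poly}(g)$. Under the exponential time hypothesis (ETH), there is no $\eta>0$ for which any of $K^\mu_{\la,\nu}$, $H_g^{\mathsf M}(\mu)$ or $H_g^{\mathsf C_m}(\mu)$ with $m\ge 2$ can be computed in time $2^{O(n^{1/2-\eta})}\,\mathrm{poly}(g)$.
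\end{thm}

\begin{prop}\label{few}
Let $\ell=\ell(\mu)$. All the numbers defined above can be computed in time $n^{O(\ell)}\,\mathrm{poly}(r,g)$. Under ETH, there is no function $f$ such that $K^\mu_{\la,\nu}\ne0$ can be decided in time $f(\ell)\,n^{o(\ell/\log\ell)}$.
\end{prop}

Together with the known product formulas, these results give the following classification for transitive factorizations. The type of $\ga$ counts as one of the prescribed types.
\begin{center}
\begin{tabular}{|l|c|c|c|}\hline
prescribed types & $\ell(\mu)$ bounded & any $\mu$, genus $0$ & any $\mu$, any genus\\ \hline
one & polynomial time & product formula & $\SP$-complete\\
two & polynomial time & $\SP$-complete & $\SP$-complete\\
three & polynomial time & $\SP$-complete & $\SP$-complete\\ \hline
\end{tabular}
\end{center}

\begin{rem}
For $H^{\mathsf T}_g(\mu)$ and the planar problems, our reductions are polynomial but too large to give the exponent $1/2$. The optimal exponent for these problems remains open.
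\end{rem}

\subsection{Background}

When $\ga$ is a long cycle, Jackson \cite{J} obtained the generating series of the connection coefficients in the basis of monomial symmetric functions. Morales and Vassilieva \cite{MV} proved his formula bijectively for two and three factors. Goupil and Schaeffer \cite{GS} and Poulalhon and Schaeffer \cite{PS} wrote the coefficients themselves as positive sums.

For arbitrary $\ga$, there are product formulas for $H_0^\star(\mu)$. They are due to Hurwitz \cite{H} for $\mathsf T$, to Goulden, Guay-Paquet and Novak \cite{GGN} for $\mathsf M$, and to Bousquet-M\'elou and Schaeffer \cite{BS} for $\mathsf C_m$. Beyond these cases much structure is known, such as the ELSV formula \cite{ELSV}, piecewise polynomiality \cite{GJV} and integrability \cite{O,GJ}. None of it has led to an efficient way of evaluating a general coefficient. Theorem \ref{thm1} explains why.

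On the side of complexity, Pak \cite{P} records that single and double Hurwitz numbers lie in $\SP$, and that the single ones of genus $0$ lie in $\mathsf{FP}$. The closest lower bounds we know concern the irreducible characters of $\mathfrak S_n$: see Ikenmeyer, Pak and Panova \cite{IPP}, whose reduction also starts from a packing problem. Hardness of characters does not pass to the character sums studied here, as the product formulas show.

Part (d) of Theorem \ref{thm1} has a short proof and may be folklore. In it the packing is visible, because each bin is an orbit of the factorization. Parts (a)--(c) count factorizations with a single orbit, and the bins have to be recovered algebraically. The single Hurwitz numbers are the most delicate case. They have only one prescribed type, so the bins must also be created, and we obtain them from the denominators in the Frobenius formula.

\subsection{Outline of paper}

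Section \ref{s2} introduces the packing problem and the generating series, and reduces Theorem \ref{thm1} to recovering a number of packings. The hardness of the packing problem is postponed to Section \ref{s4}. The reductions are described in Section \ref{s3}. Section \ref{s5} proves Theorem \ref{thm2} and Proposition \ref{few}.

\section{Combinatorial reformulation}\label{s2}

\subsection{Triple partitions}

\begin{defn}
An \emph{instance} with parameters $(k,B)$, where $k\ge2$, is a list of integers $\ba=(a_1,\ldots,a_{3k})$ with $B/4<a_i<B/2$ and $\sum_i a_i=kB$. Write $a_I=\sum_{i\in I}a_i$. We let $X(\ba)$ be the number of set partitions of $\{1,\ldots,3k\}$ in which every block $I$ satisfies $a_I=B$.
\end{defn}

Every set $I$ with $a_I=B$ has exactly three elements. Deciding whether $X(\ba)>0$ is the problem \textsc{3-Partition}, which is $\mathsf{NP}$-complete in unary \cite{GJo}. We need a counting version with almost linear parameters. Let $\mathrm{pm}(\Gamma)$ be the number of perfect matchings of a graph $\Gamma$.

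\begin{prop}\label{source}
Fix $\varepsilon>0$. Let $\Gamma$ be a bipartite graph with $N\geq 1$ edges, sides of equal size and no isolated vertex. One can compute in polynomial time positive integers $k=O(N)$, $B_0=O(N^{1+\varepsilon})$ and $C$ with the following property. For every $B\ge B_0$, one can compute in time polynomial in $N$ and $B$ an instance $\ba$ with parameters $(k,B)$ such that $X(\ba)=C\cdot\mathrm{pm}(\Gamma)$.
\end{prop}

The proof is given in Section \ref{s4}.

\subsection{Generating series}

We recall the standard character formulas; see \cite{LZ,O,GJ,GH}. The \emph{length} of a list is $r=\sum_i(n-\cyc(\al_i))$. We weight a list by $\be^r/\kappa_r$, where $\kappa_r=r!$ for kind $\mathsf T$ and $\kappa_r=1$ otherwise. Put
\[
G(x)=e^x,\qquad G(x)=\frac1{1-x},\qquad G(x)=(1+x)^m
\]
for the kinds $\mathsf T$, $\mathsf M$ and $\mathsf C_m$ respectively.

For $\theta\vdash n$, let $\chi^\theta$ be the irreducible character and $f^\theta$ its degree. Let $c(\square)$ be the content of a box, and $c(\theta)$ the sum of the contents of $\theta$. The weighted sum of the products of all lists of a given kind is central in the group algebra. It acts on the representation $\theta$ by the scalar $G_\theta=\prod_{\square\in\theta}G(\be c(\square))$. Hence the weighted number of all factorizations of $\ga$ into such a list is
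\begin{equation}\label{S}
S(\mu)=\sum_{\theta\vdash n}\frac{f^\theta}{n!}\,\chi^\theta(\mu)\,G_\theta .
\end{equation}

For a set partition $\pi$ with $|\pi|$ blocks, let $\mob(\pi)=(-1)^{|\pi|-1}(|\pi|-1)!$. The orbits of a factorization are unions of cycles of $\ga$, so M\"obius inversion gives
\begin{equation}\label{So}
S^\circ(\mu):=\sum_{g\ge0}H^\star_g(\mu)\frac{\be^r}{\kappa_r}=\sum_{\pi}\mob(\pi)\prod_{I\in\pi}S(\mu_I).
\end{equation}
Here $r=n+\ell(\mu)-2+2g$, the sum is over set partitions of $\{1,\ldots,\ell(\mu)\}$, and $\mu_I=(\mu_i)_{i\in I}$. The same coefficients appear in the derivatives of a logarithm. If $A$ is a series with $A(0)=1$ and $\partial_1,\ldots,\partial_s$ are partial derivatives, possibly repeated, then
\begin{equation}\label{log}
\partial_1\cdots\partial_s\log A\big|_0=\sum_\pi\mob(\pi)\prod_{I\in\pi}\Bigl(\prod_{i\in I}\partial_i\Bigr)A\Big|_0 .
\end{equation}

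Let $s_\theta(\bu)$ be the Schur function, written as a polynomial in the power sums $\bu=(u_1,u_2,\ldots)$. Set $\tau=\sum_\theta s_\theta(\bu)s_\theta(\bv)G_\theta$. Then
\begin{equation}\label{tau}
\log\tau=\sum_{g,\mu,\nu}\be^{r}\,h_g(\mu,\nu)\,\frac{u_\mu v_\nu}{\Aut(\mu)\Aut(\nu)},
\qquad
h_g(\mu,\nu)=\frac{\Aut(\nu)}{\kappa_r\prod_i\mu_i}\,H^\star_g(\mu;\nu),
\end{equation}
where now $r=\ell(\mu)+\ell(\nu)-2+2g$ and $|\mu|=|\nu|\geq1$.

The series $\tau$ is a tau function of the KP hierarchy in the times $u_j/j$ \cite{O,GJ,GH}. It therefore satisfies the differential Fay identity \cite{TT}
\begin{equation}\label{fay}
\frac{\tau(\bu+[x]+[y])\,\tau(\bu)}{\tau(\bu+[x])\,\tau(\bu+[y])}
=1+\frac{xy}{x-y}\,\frac{\partial}{\partial u_1}\log\frac{\tau(\bu+[x])}{\tau(\bu+[y])},
\end{equation}
where $[x]=(x,x^2,x^3,\ldots)$.

\subsection{Reformulation of the main theorem}

The functions of Theorem \ref{thm1} count tuples of permutations of polynomial size that satisfy conditions checkable in polynomial time. So they lie in $\SP$, and only hardness has to be proved.

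\begin{prop}\label{reform}
A function is $\SP$-hard if, with an oracle for it, one can do any one of the following in time polynomial in $k$, $B$ and $p$:
\begin{itemize}
\item[(i)] compute $X(\ba)$;
\item[(ii)] compute $X(\ba)\bmod p$ for every prime $p$ larger than a fixed polynomial in $k$ and $B$;
\item[(iii)] compute $X(\ba)\bmod p$ whenever $p=B+1$ is a prime larger than $k$.
\end{itemize}
\end{prop}

\begin{proof}
Computing $\mathrm{pm}(\Gamma)$ is $\SP$-hard \cite{V}, so (i) suffices by Proposition \ref{source}. In the other cases we obtain the integer $C\cdot\mathrm{pm}(\Gamma)\le(3k)!$ modulo any prime beyond some polynomial threshold $p_0$. We take $B=B_0$ in case (ii) and $B=p-1$ in case (iii). By Chebyshev's estimates, the primes between $p_0$ and some $p_1=O(p_0+k\log k)$ have product larger than $(3k)!$. The Chinese remainder theorem then gives the integer.
\end{proof}

\section{Description of the reductions}\label{s3}

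Throughout this section, $\ba$ is an instance with parameters $(k,B)$ and $X=X(\ba)$.

\subsection{Connection coefficients}\label{ss:K}

\begin{lem}\label{K}
Let $n=kB$, $\mu=(B^k)$ and $\nu=(3^k,1^{n-3k})$. Then
$\Aut(\ba)\,K^\mu_{\ba,\nu}=k!\,(2B)^kX$.
\end{lem}

\begin{proof}
The left side counts the factorizations $\ga=\al\rho$ with $\rho\in\mathcal C_\nu$, where the cycles of $\al$ are labeled so that cycle $i$ has length $a_i$. Write each $3$-cycle of $\rho^{-1}$ as a product of two transpositions on its support. In passing from $\ga$ to $\al=\ga\rho^{-1}$, these $2k$ transpositions raise the number of cycles by $2k$. So each of them splits a cycle, and $\al$ and $\rho$ preserve every cycle of $\ga$.

Each cycle of $\ga$ is then a union of exactly three cycles of $\al$, and so contains exactly one $3$-cycle of $\rho$. There are $k!X$ ways to distribute the labels among the cycles of $\ga$. Given three points of a cycle, exactly one of the two $3$-cycles on them splits it in three, and the new lengths are the gaps between the points. Finally, a cycle of length $B$ can be cut into three labeled arcs of given lengths in $2B$ ways.
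\end{proof}

This proves both assertions of Theorem \ref{thm1}(d).

\begin{exm}
For $\ba=(4,4,4,4,5,5)$ and $B=13$ we have $X=6$ and $\Aut(\ba)=48$. The lemma gives $K^\mu_{\ba,\nu}=169$, that is, $13$ choices on each cycle of $\ga$.
\end{exm}

\begin{rem}
The change of basis used in \cite{J,MV} does not help for general $\ga$. The coefficient of $m_{(B^k)}(\mathbf x)\,m_{(1^n)}(\mathbf y)$ in $\sum_{\la,\nu}K^{\ba}_{\la,\nu}\,p_\la(\mathbf x)p_\nu(\mathbf y)$ is $n!\,k!\,X$.
\end{rem}

\subsection{Constellations and monotone factorizations}\label{ss:CM}

\begin{lem}\label{C}
Let $m\ge2$, and suppose that $p=B+1$ is a prime larger than $k$. Let $\mu$ consist of the parts of $\ba$ and of $p-k$ further parts equal to $B$. Then
\[
\sum_g H^{\mathsf C_m}_g(\mu)\equiv(-1)^mX\pmod p .
\]
\end{lem}

\begin{proof}
At $\be=1$ we have $S(\mu_I)=(|\mu_I|!)^{m-1}$, since the last factor is determined by the others. So a term of \eqref{So} vanishes modulo $p$ unless every block has $|\mu_I|\le p-1$. Because of the factor $(|\pi|-1)!$, it also vanishes unless $|\pi|\le p$. But $|\mu|=p(p-1)$. The surviving partitions therefore have exactly $p$ blocks, each of size $B$. There are $X$ of them, and each contributes $(-1)^m$ by Wilson's theorem.
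\end{proof}

The sum has $O(mn)$ non-zero terms, so Proposition \ref{reform}(iii) applies.

\begin{lem}\label{M}
For kind $\mathsf M$, put $w=\frac1{B!}\prod_{c=0}^{B-2}\bigl(1-\frac c{B-1}\bigr)^{-1}$. Then
\[
\lim_{\be\to1/(B-1)}\bigl(1-(B-1)\be\bigr)^k\,S^\circ(\ba)=(-1)^{k-1}(k-1)!\,w^kX .
\]
\end{lem}

\begin{proof}
A diagram $\theta$ with $d$ boxes of content $B-1$ contains a $d\times(B-1+d)$ rectangle. So $G_\theta$ has a pole of order at most $|\theta|/B$ at $\be=1/(B-1)$. For non-empty $\theta$, equality holds only when $\theta=(B)$. Now expand \eqref{So} using \eqref{S}. A pole of order $k$ arises only when every block has size $B$ and carries the diagram $(B)$. Each such block contributes $w$.
\end{proof}

With $n=kB$, the product of $S^\circ(\ba)$ and $\prod_{|c|<n}(1-\be c)^n$ is a polynomial of degree at most $2n^2$. Hence the numbers $H^{\mathsf M}_g(\ba)$ with $g\le n^2$ determine the rational function $S^\circ(\ba)$ in polynomial time, and Proposition \ref{reform}(i) applies. This proves Theorem \ref{thm1}(a) for $\mathsf C_m$ and $\mathsf M$.

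\subsection{Two prescribed types in genus $0$}\label{ss:two}

Here the kind is arbitrary. We start with the known evaluation for a long cycle, whose short proof we recall.

\begin{lem}\label{onepart}
If $\mu\vdash P$ has $\ell$ parts, then $h_0(\mu,(P))=\frac{(\ell-1)!}{P}\,[x^{\ell-1}]\,G(x)^P$.
\end{lem}

\begin{proof}
Only hooks contribute to the part of $\tau$ that is linear in $\bv$. Hence
\[
h_0(\mu,(P))=\frac1{P\prod_i\mu_i}\sum_{b}\Phi_b\,[\be^{\ell-1}]\prod_{i=0}^{P-1}G\bigl(\be(i-b)\bigr),
\]
where $\Phi_b=(-1)^b\chi^{(P-b,1^b)}(\mu)$. The hook characters satisfy $\sum_b\Phi_by^b=\prod_i(1-y^{\mu_i})/(1-y)$. So $\sum_b\Phi_b\,b^j$ is $0$ for $j<\ell-1$, and is $(-1)^{\ell-1}(\ell-1)!\prod_i\mu_i$ for $j=\ell-1$. The coefficient of $\be^{\ell-1}$ above is a polynomial in $b$ of degree at most $\ell-1$. Its coefficient of $b^{\ell-1}$ is $(-1)^{\ell-1}[x^{\ell-1}]G(x)^P$.
\end{proof}

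Let $P$ be any integer with $P\ge P_0:=B(k^2+kB+1)+k+1$. Put $L=\lfloor(P-k-1)/B\rfloor$ and $\delta=P-LB$. Then $k+1\le\delta\le k+B$, and so
\begin{equation}\label{gap}
P=LB+\delta,\qquad \delta>k,\qquad L>k\delta .
\end{equation}
For $1\le t<k\delta$, define the partition
\[
\mu^{t}=(La_1,\ldots,La_{3k},\,t,\,k\delta-t)\vdash kP .
\]

\begin{prop}\label{diff}
Let $\omega=\frac{24}P[x^4]G(x)^P$. Then
\[
\sum_{t=1}^k(-1)^{t-1}\binom{k-1}{t-1}\,h_0\bigl(\mu^t,(P^k)\bigr)=(k-1)!\,k!\,\omega^kX .
\]
\end{prop}

\begin{proof}
Replace $\bu,\bv$ by $\bu/\be,\bv/\be$. By \eqref{tau}, $\log\tau$ becomes $\sum_g\be^{2g-2}F_g$, where $F_g$ is the generating series of the numbers $h_g$. In \eqref{fay}, the shift $[x]$ becomes $\be[x]$ and the derivative acquires a factor $\be$. Write $F_{ij}=\partial_{u_i}\partial_{u_j}F_0$. The terms of order $\be^0$ give the dispersionless Fay identity
\begin{equation}\label{dfay}
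\sum_{i,j\ge1}F_{ij}\,x^iy^j=\log\Bigl(1+\sum_{j\ge1}F_{1j}\;xy\,\frac{x^j-y^j}{x-y}\Bigr).
\end{equation}

Apply $\partial_{v_P}^k\prod_{i=1}^{3k}\partial_{u_{La_i}}$ and set $\bu=\bv=0$ and $y=1$. The left side becomes $\sum_t h_0(\mu^t,(P^k))\,x^t$. By \eqref{log}, the right side is a sum over the set partitions $\pi$ of the $3k$ \emph{items} $\partial_{u_{La_i}}$ together with the $k$ \emph{bins} $\partial_{v_P}$. A block with item set $I$ and $k'$ bins contributes
\[
h_0\bigl(((La_i)_{i\in I},1,j),(P^{k'})\bigr)\;x\,\frac{1-x^j}{1-x},
\qquad j+1=k'\delta+L(k'B-a_I).
\]
Its contribution is $0$ if this value of $j$ is not positive.

Consider a partition with a non-zero contribution. As $L>k\delta$, every block has $a_I\le k'B$. Summed over the blocks, both sides equal $kB$, so every block has $a_I=k'B$. Blocks are non-empty, hence $k'\ge1$. Consequently $|\pi|\le k$ and $j=k'\delta-1\ge k$.

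Modulo $x^{k+1}$, the factor depending on $x$ is therefore $x/(1-x)$ for every block. Let $w_s$ be the sum, over the partitions with $s$ blocks, of $\mob(\pi)$ times the product of the numbers $h_0$ above. We have shown that
\[
h_0\bigl(\mu^t,(P^k)\bigr)=\sum_{s=1}^k w_s\binom{t-1}{s-1}\qquad(1\le t\le k).
\]
By binomial inversion, the sum in the statement equals $(-1)^{k-1}w_k$.

When $|\pi|=k$, each block has one bin and three items with $a_I=B$. There are $k!X$ such partitions. By Lemma \ref{onepart} with $\ell=5$, each block has weight $\omega$. Thus $w_k=(-1)^{k-1}(k-1)!\,k!\,X\omega^k$.
\end{proof}

For all three kinds $\omega>0$. Taking $P=P_0$, we obtain Theorem \ref{thm1}(b) from Proposition \ref{reform}(i).

\subsection{Single Hurwitz numbers}

Now let the kind be $\mathsf T$ and put $q=e^\be$, so that $G_\theta=q^{c(\theta)}$. By \eqref{S} and \eqref{So},
\[
S^\circ(\mu)=\sum_{|c|\le\binom n2}\sigma_c(\mu)\,q^c
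\]
with rational coefficients $\sigma_c(\mu)$. The number of transitive factorizations of $\ga$ into $r$ transpositions is $\sum_c\sigma_c(\mu)c^r$. This number is either $0$ or one of the $H^{\mathsf T}_g(\mu)$, as dictated by \eqref{genus}. The values $r=0,\ldots,n(n-1)$ give a Vandermonde system. So an oracle for single Hurwitz numbers yields all the $\sigma_c(\mu)$ in polynomial time.

The next proposition shows that the most singular part of these coefficients at a prime $p$ carries a second cycle type, namely $(p^k)$. We write $\mathbb Z_{(p)}$ for the rationals with denominator prime to $p$.

\begin{prop}\label{cong}
Let $p$ be an odd prime and $1\le k<p$. Let $\mu\vdash kp$ have $\ell$ parts, and put $r=\ell+k-2$. Then
\[
R(\mu):=(-p)^k\sum_{j\in\mathbb Z}\sigma_{pj}(\mu)\,j^{\,r}\;\equiv\;\frac{r!\,\prod_i\mu_i}{k!\,p^{\ell-2}}\;h_0\bigl(\mu,(p^k)\bigr)\pmod p,
\]
and both sides lie in $\mathbb Z_{(p)}$.
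\end{prop}

\begin{proof}
For a partition $\rho$ of size $ep$ with $e\le k$, set
\[
D(\rho)=\frac1{e!}\sum_{\theta\vdash ep}\chi^\theta((p^e))\,\chi^\theta(\rho)\,q^{c(\theta)} .
\]
Set $D(\rho)=0$ if $p$ does not divide $|\rho|$. Finally, let $D^\circ(\mu)=\sum_\pi\mob(\pi)\prod_{I\in\pi}D(\mu_I)$.

\smallskip\noindent
(i) \emph{We have $(-p)^kS^\circ(\mu)\equiv D^\circ(\mu)\pmod p$ in $\mathbb Z_{(p)}[q^{\pm1}]$.}
Since $|\mu_I|<p^2$, the $p$-adic valuation of $|\mu_I|!$ is $\lfloor|\mu_I|/p\rfloor$. By \eqref{S}, the series $p^{\lfloor|\mu_I|/p\rfloor}S(\mu_I)$ has coefficients in $\mathbb Z_{(p)}$. If some block of $\pi$ has a size not divisible by $p$, then $\sum_I\lfloor|\mu_I|/p\rfloor<k$. The corresponding term of $p^kS^\circ(\mu)$ vanishes modulo $p$.

Suppose that $|\mu_I|=ep$. Wilson's theorem gives $(ep)!/(-p)^e\equiv e!$. A permutation of type $(p^e)$ has order $p$, so its eigenvalues in any representation are $p$-th roots of unity. Therefore $\chi^\theta((p^e))\equiv f^\theta\pmod p$. It follows that $(-p)^eS(\mu_I)\equiv D(\mu_I)$, which proves (i).

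\smallskip\noindent
(ii) \emph{We have $D^\circ(\mu)=\sum_jd_j\,q^{pj}$ with $d_j\in\mathbb Z_{(p)}$.}
If $\chi^\theta((p^e))\neq0$, the Murnaghan--Nakayama rule shows that $\theta$ is tiled by ribbons of size $p$. The contents of such a ribbon are $p$ consecutive integers. As $p$ is odd, their sum is divisible by $p$. Hence $p$ divides $c(\theta)$.

\smallskip\noindent
(iii) \emph{The series $D^\circ(\mu)$ counts double Hurwitz numbers.}
In $\tau$, set $v_p=v$ and all other $v_j$ to $0$. Then $s_\theta(\bv)=\chi^\theta((p^e))(v/p)^e/e!$ if $|\theta|=ep$, and $s_\theta(\bv)=0$ if $p\nmid|\theta|$. Applying $\prod_{i\in I}\mu_i\partial_{u_{\mu_i}}$ to $\tau$ at $\bu=0$ thus gives $(v/p)^{|\mu_I|/p}D(\mu_I)$. By \eqref{log} and \eqref{tau},
\[
\sum_jd_j\,e^{pj\be}=\frac{p^k\prod_i\mu_i}{k!}\sum_{g\ge0}h_g\bigl(\mu,(p^k)\bigr)\be^{r+2g},
\]
where on the left $e$ is the base of the exponential.

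\smallskip
Take the coefficient of $\be^r$ and multiply by $r!/p^r$. This shows that the right side of the proposition is exactly $\sum_jd_j\,j^{\,r}$. By (i), $d_j\equiv(-p)^k\sigma_{pj}(\mu)$.
\end{proof}

\begin{exm}
Let $p=3$, $k=1$ and $\mu=(1,1,1)$. Then $r=2$ and
\[
S^\circ(\mu)=\tfrac16(q^3+4+q^{-3})-\tfrac32(q+q^{-1})+2 .
\]
So $R(\mu)=-1$. Since $h_0(\mu,(3))=3$, the right side is $2$, and indeed $-1\equiv2\pmod3$.
\end{exm}

We now finish the proof of Theorem \ref{thm1}(a). Let $p\ge P_0$ be a prime, and take $P=p$ in Section \ref{ss:two}. For $1\le t\le k$, the partition $\mu^t$ has $\ell=3k+2$ parts, so $r=4k<p$. By \eqref{gap}, all its parts are smaller than $p$. For kind $\mathsf T$ we have $\omega=p^3$, so $\omega^k$ cancels the factor $p^{\ell-2}$ exactly. Propositions \ref{diff} and \ref{cong} give
\begin{equation}\label{final}
\sum_{t=1}^k(-1)^{t-1}\binom{k-1}{t-1}\frac{R(\mu^t)}{\prod_i\mu^t_i}\;\equiv\;(4k)!\,(k-1)!\,X\pmod p .
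\end{equation}
The left side is computed from polynomially many single Hurwitz numbers of degree $kp$. The factor in front of $X$ is invertible modulo $p$. So Proposition \ref{reform}(ii) applies.

\subsection{Three prescribed types in genus $0$}

Let $\la,\mu\vdash n$, and suppose that $v=\ell(\la)+\ell(\mu)$ satisfies $3\le v\le n+1$. Take $v$ labeled vertices: black ones weighted by the parts of $\la$, and white ones weighted by the parts of $\mu$. A \emph{weighted tree} is a plane tree on these vertices whose edges join opposite colors and carry positive integers, which add up at each vertex to its weight. Let $W(\la,\mu)$ be the number of weighted trees. Call a set of vertices \emph{balanced} if its black and white weights have the same sum. Kochetkov \cite[\S\S5--6]{Ko} proved that
\begin{equation}\label{koch}
W(\la,\mu)=\sum_\pi(-1)^{|\pi|-1}(v-1)^{|\pi|-2}\prod_{I\in\pi}(|I|-1)!,
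\end{equation}
where $\pi$ runs over the partitions of the vertices into balanced sets.

Replace each edge of weight $j$ by $j$ parallel edges. This is a bijection onto the planar bipartite maps on these labeled vertices that have one face of degree $2(v-1)$ and all other faces of degree $2$. These maps have no non-trivial automorphism. By the usual encoding of maps by permutations \cite{LZ},
\[
H_0\bigl(\mu;\la,(v-1,1^{n-v+1})\bigr)=\frac{\prod_i\mu_i}{\Aut(\la)}\,W(\la,\mu).
\]

Let $p>\max(k,6)$ be a prime, and put $E=kB+1$ and $A=k^2p$. The black vertices are the \emph{items}, of weights $a_1,\ldots,a_{3k}$, together with $p-4$ \emph{pads} of index $j$ and weight $E(A+j)$ for each $j=1,\ldots,k$. For each $j$ there is one white vertex, of weight $B+(p-4)E(A+j)$. Thus $v=kp$.

\begin{lem}
For these weights, $W(\la,\mu)\equiv(-1)^{k-1}k!\,X\pmod p$.
\end{lem}

\begin{proof}
Consider a non-empty balanced set with item set $I$, whose white vertices are indexed by $J\ne\emptyset$. Reducing modulo $E$ gives $a_I=|J|B$. The indices of all the pads add up to less than $A$. So the set contains exactly $(p-4)|J|$ pads, and their indices add up to $(p-4)\sum_{j\in J}j$.

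If $|J|\ge2$, the set has at least $2(p-3)>p$ elements. Any term of \eqref{koch} containing it vanishes modulo $p$. In the other terms, each block has one white vertex $j$, three items of sum $B$, and $p-4$ pads of average index $j$. The block of $j=k$ must take all the pads of index $k$. By downward induction, every block takes the pads of its own index. There are $k!X$ such terms, and each equals
\[
(-1)^{k-1}(kp-1)^{k-2}\bigl((p-1)!\bigr)^k\equiv(-1)^{k-1}. \qedhere
\]
\end{proof}

Proposition \ref{reform}(ii) gives Theorem \ref{thm1}(c). This completes the proof of Theorem \ref{thm1}.

\section{Proof of Proposition \ref{source}: encoding perfect matchings}\label{s4}

The aim is to label the vertices so that each edge can be recognized from the sum of the labels of its ends. To keep the labels almost linear in $N$, we combine the routing network of Bene\v s \cite{Be} with the convexity argument of Behrend \cite{B}. Fix an integer $d\geq2$ with $(d+4)/(d-1)\le1+\varepsilon$.

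\medskip\noindent
(i) \emph{Bounded degree.} Replace a vertex of degree more than $3$ by a path on three vertices. Attach two of its edges to one end of the path and the others to the other end. This preserves bipartiteness, the equality of the sides and the number of perfect matchings. Repeating the operation, we may assume that $\Gamma$ has maximum degree at most $3$ and $O(N)$ edges.

\medskip\noindent
(ii) \emph{Routing.} Choose $s\ge3$ with $s=O(N^{1/(d-1)})$ such that $s^{d-1}$ is at least the size of a side. Let $Q=\{0,\ldots,s-1\}^d$.

Every permutation of $Q$ is a product of $2d-1$ permutations that change only the coordinates $1,2,\ldots,d,\ldots,2,1$ in turn. To see this, form the bipartite multigraph in which each point joins its initial line in direction $1$ to its final line in direction $1$. This multigraph is $s$-regular, so a proper edge coloring with $s$ colors can be found in polynomial time. Move each point along its line to the hyperplane given by its color. Route within each hyperplane by induction, and then correct the first coordinate.

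Give the vertices of each side distinct addresses in $Q$ with last coordinate $0$. At each vertex, number the incident edges with distinct elements of $\{0,1,2\}$. For each end of an edge, put this number in place of the last coordinate of the address of that end. Every edge thus gets an initial and a final point, and both assignments are injective. Extend the map from initial to final points to a permutation of $Q$, and route it as above. Each edge visits $2d$ points. Subdivide it by $2d$ new vertices with these addresses.

The resulting graph $\Gamma'$ has $k=O(N)$ edges, and $\mathrm{pm}(\Gamma')=\mathrm{pm}(\Gamma)$ because $2d$ is even. Its vertices lie in layers $0,\ldots,2d+1$, and the addresses within a layer are distinct. Every edge joins consecutive layers $i$ and $i+1$, and the addresses of its ends agree outside one coordinate $c_i$, which depends only on $i$. The even layers and the odd layers contain equally many vertices.

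\medskip\noindent
(iii) \emph{Labels.} Put $c_{-1}=1$. To a vertex in layer $i$ with address $\xi$, attach the vector
\[
(\xi,\ |\xi|^2,\ i,\ 0,\ \xi_{c_{i-1}},\ \xi_{c_i})\quad\text{if $i$ is even},\qquad
(\xi,\ |\xi|^2,\ 0,\ i,\ 0,\ 0)\quad\text{if $i$ is odd}.
\]
Let $yy'$ be an edge with $y$ even. Suppose that an even vertex $z$ and an odd vertex $z'$ have the same sum of vectors as $y$ and $y'$. We claim that $z=y$ and $z'=y'$.

The layers agree. Let $c$ be the coordinate associated with the edge $yy'$. The last two entries show that the addresses of $z$ and $y$ agree in coordinate $c$, and hence so do those of $z'$ and $y'$. Delete this coordinate. The addresses of $y$ and $y'$ become one point $\xi$, and those of $z$ and $z'$ become points $\zeta,\zeta'$ with
\[
\zeta+\zeta'=2\xi,\qquad|\zeta|^2+|\zeta'|^2=2|\xi|^2 .
\]
Thus $|\zeta-\zeta'|^2=0$, and the claim follows.

Read the vector of a vertex $y$ as an integer $\phi(y)$ in a mixed radix, chosen so that adding two vectors produces no carry. Then $\phi(y)=O(s^{d+4})=O(N^{1+\varepsilon})$.

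\medskip\noindent
(iv) \emph{The instance.} Let $M=6\max\phi+4$. Each vertex $y$ gives $\deg(y)$ items. One of them carries the bit $b=1$ and the others the bit $b=0$. The \emph{raw value} of such an item is $3\phi(y)+b$ if $y$ is even, and $3\phi(y)+1-b$ if $y$ is odd. Each edge $yy'$ gives one item, of raw value $M-3\phi(y)-3\phi(y')-1$.

There are $k$ items in each of the three classes. The raw values lie in $[0,M]$ and add up to $kM$. Take one item from each class. By reduction modulo $3$ and by (iii), their raw values add up to $M$ exactly when the two vertex items belong to the ends of the edge and carry the same bit. In a partition into such triples, the edges that receive the bit $1$ form a perfect matching. Each perfect matching arises from exactly $C=\prod_y(\deg(y)-1)!$ partitions.

It remains to force one item from each class. Let $B\ge B_0:=80M$, and write $B-17M=3\Lambda+\rho$ with $\rho\in\{0,1,2\}$. Add $\Lambda$ to the raw values of the even items, $\Lambda+4M$ to those of the odd items, and $\Lambda+12M+\rho$ to those of the edge items. The resulting numbers $a_i$ lie strictly between $B/4$ and $B/2$ and add up to $kB$.

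The sum of any three of them is $3\Lambda+jM+e$, where $0\le e\le3M+6$ and $j$ is a sum of three elements of $\{0,4,12\}$. As $M\ge4$, this equals $B$ only if $j=16$. That means one item from each class, with raw values adding up to $M$. Therefore $X(\ba)=C\cdot\mathrm{pm}(\Gamma)$. \qed

\section{Proof of Theorem \ref{thm2} and restriction to few cycles}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm2}]
There are $2^{O(\sqrt n)}$ partitions of size at most $n$. The Murnaghan--Nakayama rule gives all the corresponding character tables in time $2^{O(\sqrt n)}$, and the Frobenius formula gives the counts without transitivity. The transitive counts are coefficients of the logarithm of their generating series. This series involves at most three alphabets, and can be truncated at degree $n$ and at the required power of $\be$. It then has $2^{O(\sqrt n)}\,\mathrm{poly}(g)$ terms, whose coefficients have polynomial size. This proves the upper bound.

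For the lower bound we use a theorem of Curticapean \cite{Cu}. Under the counting version of ETH, which ETH implies, the perfect matchings of a bipartite graph with $N$ edges cannot be counted in time $2^{o(N)}$.

Apply Proposition \ref{source}. Lemmas \ref{K} and \ref{M} use queries of degree $n=kB_0$. Lemma \ref{C} uses degree $n=p(p-1)$, where $p=O(N^{1+\varepsilon})$ by the proof of Proposition \ref{reform}. In every case $n=O(N^{2+2\varepsilon})$, and both the number of queries and their genus are polynomial in $N$. Given $\eta>0$, choose $\varepsilon$ with $(2+2\varepsilon)(1/2-\eta)<1$. An algorithm as in the theorem would then count perfect matchings in time $2^{o(N)}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{few}]
The $\ell$ cycles of $\ga$ have at most $n^\ell$ set partitions $\pi$. By M\"obius inversion, it suffices to count, for each $\pi$, the factorizations whose factors lie in the Young subgroup $Y$ that preserves the blocks. We use the Frobenius formula in $Y$.

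An irreducible character $\chi$ of $Y$ is indexed by a tuple of diagrams $(\theta^I)_{I\in\pi}$. If $\chi(\ga)\ne0$, then $\theta^I$ is tiled by $|I|$ ribbons, so its Durfee square has side at most $|I|$. There are at most $(n+1)^{2\ell}$ tuples with this property, and the property passes to subdiagrams.

A list of kind $\star$ acts on $\chi$ by the scalar $\prod_IG_{\theta^I}$. The sum of the elements of $\mathcal C_\la\cap Y$ acts by
\[
\frac{|Y|\,|\mathcal C_\la|}{n!\,\chi(1)}\;\bigl(\mathrm{Ind}_Y^{\mathfrak S_n}\chi\bigr)(\la).
\]
The induced character is that of the skew shape formed by the disjoint union of the $\theta^I$. The Murnaghan--Nakayama rule evaluates it, as well as $\chi(1)$ and $\chi(\ga)$, by dynamic programming over tuples of subdiagrams. The total time is $n^{O(\ell)}\,\mathrm{poly}(r,g)$.

For the lower bound, Jansen, Kratsch, Marx and Schlotter \cite{JKMS} proved the following under ETH. Unary bin packing with $\ell$ bins and input size $N$ cannot be solved in time $f(\ell)N^{o(\ell/\log\ell)}$. Take such an input with capacity $B$. We may assume that every item has size at most $B$ and that the total size is at most $\ell B$. Add items of size $1$ until the total is $\ell B$, and then double all the sizes. Let $\la$ be the resulting partition of $n=2\ell B$. Put $j=\ell(\la)-\ell$, $\mu=((2B)^\ell)$ and $\nu=(2^j,1^{n-2j})$.

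If $K^\mu_{\la,\nu}\ne0$, then all $j$ transpositions split cycles, as in Lemma \ref{K}, and we obtain a packing. Conversely, take a packing and a permutation of type $\la$. Its cycles have length at least $2$, so those of each bin can be joined in a chain by disjoint transpositions. This gives a factorization of a permutation of type $\mu$. Hence $K^\mu_{\la,\nu}\neq0$ exactly when a packing exists.
\end{proof}

\end{document}
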